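# An elementary proof of the Alagal–Maciocia formula for $k$-very ampleness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be an abelian surface whose Néron–Severi group is generated by an ample line bundle $L$ of self-intersection $2d$. Alagal and Maciocia proved that, for $n\ge2$, the bundle $L^{\otimes n}$ is $k$-very ample exactly when $k\le 2d(n-1)-2$. We give a proof of about a page, using linear algebra and duality on a curve. It needs no stability conditions, Fourier–Mukai transforms, Bogomolov inequality or sheaves of higher rank, and it works in every characteristic.

## 1. Introduction

We work over an algebraically closed field $\mathbb K$. Write $|Z|$ for the length of a finite scheme $Z$. Given a line bundle $M$ on a surface $S$, call a finite subscheme $Z\subset S$ *dependent* if the restriction $H^0(M)\to H^0(M|_Z)$ is not surjective. The bundle $M$ is *$k$-very ample* if no subscheme of length at most $k+1$ is dependent. Let $\phi(M)$ be the largest such $k$.

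**Theorem** (Alagal–Maciocia [AM, Theorem 4.3]). *Let $S$ be an abelian surface with $\operatorname{NS}(S)=\mathbb Z[L]$, where $L$ is ample and $L\cdot L=2d$. For $n\ge2$, the least length of a dependent subscheme for $L^{\otimes n}$ is $2d(n-1)$. Equivalently,*
$$\phi(L^{\otimes n})=2d(n-1)-2 .$$

The hypothesis $n\geq 2$ is stated in the introduction of [AM], and it is necessary. For $n=1$ there is a different formula, $\phi(L)=\lfloor (d-3)/2\rfloor$, due to Bauer and Szemberg [BaS].

### Previous proofs

The proof in [AM] uses Bridgeland stability, the Fourier–Mukai transform, non-emptiness of moduli spaces of sheaves, an analysis of walls, and induction on $n$.

The simplest earlier route to the lower bound that we know is Reider's method. Beltrametti and Sommese [BeS] proved the following for complex surfaces. If $M$ is nef, $M^2\ge4k+5$, and $K_S+M$ is not $k$-very ample, then some effective divisor $D$ satisfies
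$$M\cdot D-k-1\le D^2<\tfrac12M\cdot D<k+1 .$$
The lower bound on $\phi$ follows by a short computation. Terakawa gave a necessary and sufficient criterion on abelian surfaces [T1], and also treated the Beltrametti–Sommese criterion in positive characteristic [T2].

On this route the work lies in proving the criterion. One builds a rank two sheaf from $Z$ by the Serre construction, destabilizes it by Bogomolov's theorem, and analyses the destabilizing subsheaf; see [La] or [AB, §2]. When $K_S$ is trivial, Bogomolov's theorem can be replaced by an argument going back to Mukai and Lazarsfeld, in which Riemann–Roch produces a non-scalar endomorphism (compare [K]). That variant still has to construct the rank two sheaf and then break it into rank one pieces.

### What is new

The contribution of this paper is the proof, which removes the rank two construction and the instability argument altogether. It rests on two inequalities:
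$$d+d(n-1)^2\ \ge\ 2d(n-1),\qquad\quad 2dm(n-m)\ \ge\ 2d(n-1)\quad(0<m<n).$$
The first, with linear algebra, puts a minimal counterexample on a curve of class $L$ or $(n-1)L$. The second, with duality on the curve, shows that no counterexample lies on such a curve. All $n\ge2$ and all finite subschemes are treated at once.

The individual tools have precedents. The orthogonality argument in Step 1 is familiar from the theory of Cayley–Bacharach and Gorenstein schemes [GKR, EP]. Step 2 is a special case of the curve embedding theorem of Catanese, Franciosi, Hulek and Reid [CFHR, Theorem 1.1], who used restriction to curves to study pluricanonical maps. Step 3 is an explicit form of the example in [AM, Proposition 4.2]. We prove all three steps in full and assume none of these results.

## 2. Standard facts

A *curve* is a nonzero effective divisor on $S$, possibly reducible or non-reduced. Its class is $m[L]$ for an integer $m\ge1$, which we call its *degree*. We use two textbook facts.

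**(A)** If $N$ is an ample line bundle on $S$, then $h^0(N)=\frac12N\cdot N$ and $H^1(N)=H^2(N)=0$ [Mu, §16].

**(B)** A curve $D\subset S$ has no embedded points, and its dualizing sheaf is $\omega_D=\mathcal O_D(D)$. For a coherent sheaf $F$ on $D$ and a line bundle $N$ on $S$,
$$H^1(F)^*\cong\operatorname{Hom}(F,\omega_D),\qquad \chi(N|_D)=N\cdot D-\tfrac12D^2 .$$
These are adjunction, Serre duality and Riemann–Roch [H, III.7 and V.1].

## 3. Proof of the theorem

Put $M=L^{\otimes n}$. Given a finite subscheme $Z$ and an effective divisor $D$, let $F_D$ be the image of $M\otimes I_Z$ in $M|_D$. It has colength $|Z\cap D|\le|Z|$ in $M|_D$.

If $Z\subset D$, there is an exact sequence
$$0\to M(-D)\to M\otimes I_Z\to F_D\to0 .$$
If moreover $\deg D<n$, then both $M$ and $M(-D)$ are ample, so (A) gives
$$Z\text{ is dependent}\iff H^1(M\otimes I_Z)\neq0\iff H^1(F_D)\ne0. \tag{1}$$

Suppose, for a contradiction, that there is a dependent $Z$ with $|Z|<2d(n-1)$. Choose one of least length.

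### Step 1. $Z$ lies on a curve of degree less than $n$.

Let $R=H^0(\mathcal O_Z)$. Trivialize $L|_Z$, so that sections of all powers of $L$ restrict to elements of $R$, compatibly with products. Since $Z$ is dependent, some nonzero linear form $\lambda\colon R\to\mathbb K$ vanishes on the image of $H^0(M)$.

The bilinear form $(a,b)\mapsto\lambda(ab)$ on $R$ is nondegenerate. Indeed, its kernel is an ideal $J$ on which $\lambda$ vanishes. So $\lambda$ descends to $R/J$, which shows that $\operatorname{Spec}(R/J)\subset Z$ is dependent. By minimality, $J=0$.

The images of $H^0(L)$ and $H^0(L^{\otimes(n-1)})$ in $R$ are orthogonal for this form. Their dimensions therefore add up to at most $\dim R=|Z|$. But
$$|Z|<2d(n-1)\le d+d(n-1)^2=h^0(L)+h^0(L^{\otimes(n-1)}).$$
Hence a nonzero section of $L$ or of $L^{\otimes(n-1)}$ vanishes on $Z$. Let $D$ be its divisor.

### Step 2. This forces $|Z|\ge 2d(n-1)$.

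By (1), $H^1(F_D)\ne0$. Choose a minimal curve $B\le D$ with $H^1(F_B)\ne0$. By duality there is a nonzero map
$$\psi\colon F_B\to\omega_B .$$
We claim that $\psi$ is injective and has cokernel of finite length.

Away from $Z$, the map $\psi$ is a map of line bundles on $B$. Locally it is multiplication by a function $f$ on $\mathcal O_S/(b)$, where $b$ is an equation of $B$. The local rings of $S$ are factorial, so the kernel is generated by $b/\gcd(b,f)$. These elements define a divisor on $S\setminus Z$, which extends to an effective divisor $B'\le B$ on $S$.

Thus $\psi$ and the restriction $F_B\twoheadrightarrow F_{B'}$ have the same kernel away from $Z$. Neither target has a nonzero subsheaf of finite support, so the kernels agree everywhere. Therefore $F_{B'}\cong\operatorname{im}\psi$ is a nonzero subsheaf of $\omega_B$, and duality on $B$ gives $H^1(F_{B'})\ne0$. By minimality, $B'=B$. So $\psi$ is injective. Also $\gcd(b,f)=1$, so the cokernel has finite support. This proves the claim.

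Now compare Euler characteristics, using (B):
$$M\cdot B-\tfrac12B^2-|Z|\ \le\ \chi(F_B)\ \le\ \chi(\omega_B)=\tfrac12B^2 .$$
The degree $m$ of $B$ satisfies $1\le m\le n-1$. Hence
$$|Z|\ \ge\ M\cdot B-B^2=2dm(n-m)\ \ge\ 2d(n-1),$$
a contradiction. So every dependent subscheme has length at least $2d(n-1)$.

### Step 3. The length $2d(n-1)$ occurs.

Take a curve $C$ in the linear system of $L$. It has degree $1$, so it is integral. By (B),
$$\chi\bigl(M(-C)|_C\bigr)=2d(n-1)-d>0,$$
so $M(-C)|_C$ has a nonzero section. Its zero scheme $Z\subset C$ is a Cartier divisor of length $(M-C)\cdot C=2d(n-1)$. For this $Z$,
$$F_C=M|_C(-Z)\cong\mathcal O_C(C)=\omega_C .$$
Since $H^1(\omega_C)\ne0$, the scheme $Z$ is dependent by (1). $\qquad\blacksquare$

## 4. Two remarks

**Any Picard rank.** Let $A_1,A_2$ be ample line bundles on any abelian surface, and put $M=A_1\otimes A_2$. Suppose $Z$ is dependent for $M$ and $|Z|<h^0(A_1)+h^0(A_2)$. Apply Steps 1 and 2 to a minimal dependent subscheme of $Z$, with $A_1,A_2$ in place of $L,L^{\otimes(n-1)}$. They produce a curve $B$, contained in the divisor of a nonzero section of $A_1$ or $A_2$, such that
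$$B\cdot(M-B)\le|Z|.$$
In the proof of the lower bound, Picard rank one served only to evaluate this intersection number.

**K3 surfaces.** Let $S$ be a complex K3 surface with $\operatorname{Pic}(S)=\mathbb ZL$, where $L$ is ample and $L\cdot L=2d$. Then (B) is unchanged, and (A) holds with $h^0(N)=\frac12N\cdot N+2$. The extra sections only strengthen the inequality in Step 1. So the same proof gives $\phi(L^{\otimes n})=2d(n-1)-2$ for $n\ge2$, a known consequence of Knutsen's criterion [K].

## References

[AM] W. Alagal and A. Maciocia, *Critical $k$-very ampleness for abelian surfaces*, Kyoto J. Math. 56 (2016); arXiv:1401.4046.

[AB] D. Arcara and A. Bertram, *Reider's theorem and Thaddeus pairs revisited*, Clay Math. Proc. 14 (2011), 51–68.

[BaS] Th. Bauer and T. Szemberg, *Primitive higher order embeddings of abelian surfaces*, Trans. Amer. Math. Soc. 349 (1997), 1675–1683.

[BeS] M. Beltrametti and A. J. Sommese, *Zero cycles and $k$th order embeddings of smooth projective surfaces*, in Problems in the Theory of Surfaces and their Classification (Cortona, 1988), Sympos. Math. 32, 1991.

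[CFHR] F. Catanese, M. Franciosi, K. Hulek and M. Reid, *Embeddings of curves and surfaces*, Nagoya Math. J. 154 (1999), 185–220; arXiv:alg-geom/9607021.

[EP] D. Eisenbud and S. Popescu, *The projective geometry of the Gale transform*, J. Algebra 230 (2000), 127–173.

[GKR] A. V. Geramita, M. Kreuzer and L. Robbiano, *Cayley–Bacharach schemes and their canonical modules*, Trans. Amer. Math. Soc. 339 (1993), 163–189.

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[K] A. L. Knutsen, *On $k$th-order embeddings of K3 surfaces and Enriques surfaces*, Manuscripta Math. 104 (2001), 211–237.

[La] R. Lazarsfeld, *Lectures on linear series*, IAS/Park City Math. Ser. 3, 1997; arXiv:alg-geom/9408011.

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[T1] H. Terakawa, *The $k$-very ampleness and $k$-spannedness on polarized abelian surfaces*, Math. Nachr. 195 (1998), 237–250.

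[T2] H. Terakawa, *The $d$-very ampleness on a projective surface in positive characteristic*, Pacific J. Math. 187 (1999).
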